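\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp asymptotics for planar diffusion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sites occupied at time $t$ by $n$ independent random walks started at the origin of the triangular lattice. Nolin found the exponents that govern the boundary of this set in part of the dense phase. We obtain asymptotic equivalents for its length and for its extreme fluctuations throughout that phase. We also show that the front breaks up in a time window of width $n^{8/11}$, and we describe the remaining regimes.
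\end{abstract}

\section{Introduction}

Let $n$ particles leave the origin of the triangular lattice and perform independent simple random walks. At time $t$, call a site occupied if it carries a particle. As long as the density of occupied sites near the origin exceeds the percolation threshold $1/2$, a large cluster is present. Its outer boundary is the \emph{diffusion front}. In this paper we determine the size of this curve to first order.

Such fronts were introduced by Sapoval, Rosso and Gouyet \cite{SRG}, who related them to percolation with a slowly varying parameter. Nolin proved the predicted exponents, first for gradient percolation in a strip \cite{N1} and then for the particle model \cite{N}. The main theorem of \cite{N} has two parts, separated by the constant $\lambda_c=\sqrt3/(2\pi\log2)$. If $t\ge\lambda n$ with $\lambda>\lambda_c$, all clusters have diameter $O(\log n)$. If $e^{(\log n)^a}\le t\le\lambda n$ with $a>0$ and $\lambda<\lambda_c$, there is a unique front, its largest deviation from a circle is $t^{2/7+o(1)}$, and its length is $t^{5/7+o(1)}$. Very short times and times close to $\lambda_cn$ are left aside there. We know of no later improvement for this model.

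Percolation itself is now better understood. Garban, Pete and Schramm \cite{GPS13,GPS18} constructed the near-critical scaling limit, and also a scaling limit for the crossing events of gradient percolation \cite[Section 13.1]{GPS18}. Duminil-Copin \cite{DC} deduced that the correlation length is asymptotically isotropic, and Yao \cite{Y} recently proved that the interfaces converge when the near-critical parameter is constant. At criticality, Holden, Li and Sun \cite{HLS} identified the limit of the length of an interface, and Du, Gao, Li and Zhuang \cite{DGLZ} showed that polychromatic arm probabilities obey pure power laws. The last result is what is needed to remove the $o(1)$ from percolation exponents. It does not by itself give limits for the quantities studied here, nor the missing ranges of time.

We treat every sequence $t=t_n\to\infty$. There are four regimes.
\begin{itemize}
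\item For $t-\lambda_cn\gg n^{8/11}$, the system is dilute, and we find an equivalent for the largest cluster diameter.
\item For $t-\lambda_cn=O(n^{8/11})$, the system is critical. The largest diameter is of order $n^{4/11}$ and remains random on that scale.
\item For $t\gg\log n$ and $\lambda_cn-t\gg n^{8/11}$, the system is dense. The length of the front is equivalent to
$$\kappa\,t^{5/7}\big(\log(\lambda_cn/t)\big)^{2/7}$$
for a single constant $\kappa$. We also find equivalents for its largest inward and outward deviations. For $t=\lambda n$, both are a constant times $t^{2/7}(\log t)^{3/7}$.
\item For $t=O(\log n)$, the front is no longer fractal, and its length is of order $t$.
\end{itemize}

The comparison with independent percolation comes from \cite{N}, and the way we prove uniqueness of the front follows the idea of \cite{N1}. The main new step is to show that the length of the front per unit of perimeter has a limit, and that this limit does not depend on the angle between the gradient and the lattice. For this we compare the length with the area of a thin neighbourhood of the front, which is a function of macroscopic connections. The last section applies the results to Nolin's model with a source.

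\section{Setup and statement of the results}

\subsection{Description of the model}

The triangular lattice $\TT$ has edges of length $1$, and each site is identified with its closed hexagon in the dual lattice. An \emph{interface} is a loop of dual edges with occupied hexagons on one side and vacant hexagons on the other. The \emph{front} $\gamma$ is the outermost interface surrounding the origin, and $|\gamma|$ is its number of edges. We write $\Delta$ for the largest Euclidean diameter of an occupied cluster, and $\pi_t$ for the law of one walk after $t$ steps.

The disc of centre $x$ and radius $a$ is $B(x,a)$, and $S\lr S'$ means that an occupied path joins $S$ to $S'$. The positive constants $c,C$ may change from line to line. For random quantities, $\sim$ and $o(\cdot)$ are understood in probability. ``With high probability'' (w.h.p.) means with probability tending to $1$.

\subsection{Main ingredients}

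\subsubsection*{Local limit theorem}

Let $I$ be the Cram\'er rate function of one step. It is convex, and finite exactly on the hexagon $\mathcal H$ spanned by the six steps, where $I\le\log6$. It is smooth inside $\mathcal H$, with $I(x)=|x|^2+O(|x|^4)$ and $I(x)\ge c|x|^2$. We always have $\pi_t(z)\le e^{-tI(z/t)}$. Uniformly for $z/t$ in a compact subset of the interior of $\mathcal H$,
\begin{equation}\label{llt}
\pi_t(z)=\frac{\sqrt3}{2\pi t}\exp\Big(-tI(z/t)+O\big(|z|^2/t^2+1/t\big)\Big).
\end{equation}
To see this, tilt the steps so that their mean is $z/t$. The local limit theorem at the mean has relative error $O(1/t)$ \cite[\S22]{BR}, and the tilted covariance matrix has determinant $1/4+O(|z|^2/t^2)$.

\subsubsection*{Poisson approximation}

With a Poisson number of particles of mean $n$, the sites are independent, and $z$ is occupied with probability $1-e^{-n\pi_t(z)}$. We return to $n$ particles in two ways.
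\begin{enumerate}[(P1)]
\item The probability of a monotone event is at most twice its Poissonian probability. Indeed, the Poisson variable is $\ge n$ with probability at least $1/2$, and also $\le n$ with probability at least $1/2$.
\item The two models can be coupled so as to agree on a set $A$ with probability at least $1-\pi_t(A)$; see \cite[Section 2.2]{N}.
\end{enumerate}
Put
$$\ell=\log\frac{\lambda_cn}{t},\qquad q_+(y)=1-2^{-e^{-y}},\qquad q_-(y)=1-q_+(-y)=2^{-e^y}.$$
Then $q_\pm(y)=\frac12-\frac{\log2}{2}y+O(y^2)$, and $q_\pm(y)\le\frac12e^{-cy}$ for $y\ge0$. We write the Poissonian parameter at $z$ as $q_+(u(z))$, so that
\begin{equation}\label{u}
\begin{aligned}
u(z)&=tI(z/t)-\ell+O\big(|z|^2/t^2+1/t\big)&&\text{if }|z|\le t/2,\\
u(z)&\ge c|z|^2/t-\log n-1&&\text{for all }z.
\end{aligned}
\end{equation}

\subsubsection*{Near-critical percolation}

We use Kesten's theory \cite{Ke} in the form given in \cite[Sections 4--7]{N2}, together with the power laws of \cite{DGLZ}. For $p<1/2$, the characteristic length is of order $L_p:=(1/2-p)^{-4/3}$.

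Let $A_j(x;a,b)$ be the event that $j$ disjoint monochromatic paths, not all of the same colour, cross $B(x,b)\setminus B(x,a)$. Consider a product measure whose parameters in $B(x,b)$ are within $Kb^{-3/4}$ of $1/2$. Then the RSW estimates and the separation of arms hold up to scale $b$, and for $j\le 6$, $j\neq1$, and $6\le a\le b$,
\begin{equation}\label{arms}
\PP(A_j(x;a,b))\asymp(a/b)^{(j^2-1)/12}.
\end{equation}
All constants depend only on $K$. Two arms starting from the two sides of a given edge have probability $\asymp b^{-1/4}$.

For homogeneous percolation $\PP_p$ with $p<1/2$, exponential decay (or path counting, if $p$ is small) gives
\begin{equation}\label{decay}
\PP_p\big(B(x,L_p)\lr\partial B(x,ML_p)\big)\le Cp^{cM}\qquad(M\ge3).
\end{equation}
Covering by discs of radius $L_p$, we deduce that if $m\ge1$, $y>0$ and $p\le\frac12\exp(-ym^{-3/4})$, then
\begin{equation}\label{small}
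\PP_p\big(\text{an occupied path of diameter $\ge m/10$ meets }B(x,m)\big)\le Ce^{-cy}.
\end{equation}
(For bounded $m$, simply use that some site of the disc is occupied.)

\subsubsection*{Scaling limits}

Give the sites of $\sigma^{-1}\TT$ independent uniform labels $U_z\in[0,1]$. For a function $\phi$, let $\omega^\phi$ be the configuration in which $z$ is occupied when $U_z\le1/2+\sigma^{-3/4}\phi(z)$. A \emph{quad} is a Jordan polygon with two disjoint marked boundary arcs. We use two theorems about the limit $\sigma\to\infty$. In both, \cite{DGLZ} allows the original normalisation to be replaced by a power of $\sigma$.

\begin{enumerate}[(S1)]
\item \cite[Theorem 1.5 and Sections 9--10]{GPS18}. Fix quads $Q_1,\dots,Q_k$ and constants $\lambda_1,\dots,\lambda_k$. The joint law of the events that $Q_i$ has an occupied, or a vacant, crossing in $\omega^{\lambda_i}$ converges. The limit does not change if one rotation or translation is applied to all the quads.
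\item \cite[Theorems 1.4--1.6]{HLS}, building on \cite{GPS13,LR}. Consider the critical exploration path between two boundary points of a disc, and the measure giving mass $\sigma^{-7/4}$ to each of its edges. They converge jointly in law to an SLE(6) curve $\eta$ and to a measure that gives each square $Q$ the mass
$$\beta\lim_{\epsilon\to0}\epsilon^{-1/4}\,\mathrm{Area}\{x:\dist(x,\eta\cap Q)\le\epsilon\}.$$
The constant $\beta\in(0,\infty)$ does not depend on the marked disc, since the limit measure and the Minkowski content obey the same conformal covariance rule.
\end{enumerate}

\subsection{Statement of the results}\label{statement}

For $p<1/2$ and a unit vector $v$, define the decay rate and the correlation length by
$$m_p(v)=-\lim_{R\to\infty}\frac1R\log\PP_p\big(0\lr\{z:z\cdot v\ge R\}\big),\qquad \xi(p)=\sup_v\frac1{m_p(v)}.$$
Lemma \ref{rates} shows that the limit exists, and that $\xi(p)\sim\xi_0L_p$ as $p\uparrow1/2$ for a constant $\xi_0\in(0,\infty)$.

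In the dense phase, the front follows the convex curve $\Gamma=\{z:tI(z/t)=\ell\}$. Let $d(z)$ be the signed distance to $\Gamma$, positive outside, and let $D^\pm=\max_{z\in\gamma}(\pm d(z))$. We set
$$r=\sqrt{t\ell},\qquad\alpha=\frac{2r}{t},\qquad\sigma=\Big(\frac{\alpha\log2}{2}\Big)^{-4/7},\qquad N=\frac r\sigma .$$
Here $r$ is the approximate radius of $\Gamma$, $\alpha$ is the slope of $u$ there, and $\sigma$ is the typical width of the front. The curve $\Gamma$ is within $O(r^3/t^2)$ of the circle of radius $r$, and this distance tends to $0$ in the range covered by \cite{N}. Finally, let $H^\pm>0$ be the solution of
\begin{equation}\label{H}
\inf_v\int_0^{H^\pm}m_{q_\pm(\alpha y)}(v)\,dy=\log N .
\end{equation}

\begin{theorem}\label{main}
There is a constant $\kappa\in(0,\infty)$ such that the following holds. Let $t=t_n\to\infty$ and $s=(t-\lambda_cn)/n^{8/11}$.
\begin{enumerate}[(i)]
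\item Suppose $s\to+\infty$. If $t=O(n)$, then
$$\Delta\sim\tfrac{11}{3}\,\xi(p_0)\log s,\qquad\text{where }p_0=1-2^{-\lambda_cn/t}.$$
If $t/n\to\infty$, then $\Delta=(1+o(1))\log n/\log(t/n)+O(1)$.

\item If $s\to s_0\in\mathbb R$, then $\Delta/n^{4/11}$ converges in law. The limit depends only on $s_0$, takes its values in $(0,\infty)$, and has unbounded support.

\item Suppose $s\to-\infty$ and $t/\log n\to\infty$.
\begin{enumerate}[(a)]
\item W.h.p., $\gamma$ is the only interface of diameter larger than $C\sigma\log N$. It is also the only one surrounding $B(0,R_n)$, for any $R_n\le r/2$ with $R_n\min(1,\ell)^{4/3}\to\infty$.
\item Its length satisfies $|\gamma|\sim\kappa\,t^{5/7}\ell^{2/7}$.
\item Its extreme deviations satisfy $D^\pm\sim H^\pm$. In particular, if $t\gg\log n\,(\log\log n)^2$, then
$$D^+\sim D^-\sim\sigma\big(\tfrac73\,\xi_0\log N\big)^{3/7}.$$
If $t\ll\log n\,(\log\log n)^2$, then
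$$D^+\sim\sqrt{2\alpha^{-1}\log N},\qquad D^-\sim\alpha^{-1}\log(\alpha\log N).$$
\end{enumerate}

\item If $t=O(\log n)$, then $|\gamma|/t$ is tight in $(0,\infty)$. If moreover $(\log n)/t\to\tau\in(0,\infty]$, then $\gamma/t$ converges in probability, for the Hausdorff distance, to the boundary of $\{x\in\mathcal H:I(x)\le\tau\}$.
\end{enumerate}
\end{theorem}

Every sequence $t_n\to\infty$ has a subsequence that falls in one of these cases. For $t=\lambda n$ with $\lambda>\lambda_c$, case (i) reads $\Delta\sim\xi(p_0)\log n$.

\section{Proofs}

We first prove four lemmas on independent percolation, and then take the four cases in turn.

\subsubsection*{Exponential rates}

The isotropy in part (b) of the next lemma is due to Duminil-Copin \cite{DC}. We include the proof because we need uniformity and the constant $\xi_0$.

\begin{lemma}\label{rates}
The limit $m_p(v)$ exists, and there is a constant $C_0$ such that the following holds.
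\begin{enumerate}[(a)]
\item As $R/L_p\to\infty$, uniformly in $p<1/2$, $v$ and $x$,
$$\PP_p\big(B(x,L_p)\lr\{z:(z-x)\cdot v\ge R\}\big)=e^{-(1+o(1))m_p(v)R}.$$
There is a lattice vector $y$ with $R\le y\cdot v\le R+1$ such that the same estimate holds for the event that $B(x,L_p)\lr B(x+y,L_p)$ inside $B(x,C_0R)$.
\item Uniformly in $v$, we have $L_pm_p(v)\asymp\log(1/p)$, and $L_pm_p(v)$ tends to a constant $1/\xi_0$ as $p\uparrow1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure lengths in units of $L_p$. Put $w=\log(1/p)$ and $a(M)=\PP_p(B(0,1)\lr\{z\cdot v\ge M\})$. Joining two paths that meet a given unit disc, or extending a path from that disc by a bounded distance, costs a factor $e^{-Cw}$. This follows from FKG and RSW, or from occupying boundedly many sites if $p$ is away from $1/2$. In particular $a(M)\ge e^{-CwM}$. By \eqref{decay}, we may choose $C_0$ so that, for large $M$, the probability that $B(0,1)\lr\partial B(0,C_0M/2)$ is at most $a(M)/2$.

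Stop a path at its first site in the half-plane, and cover the possible endpoints by $CM^2$ unit discs centred at such sites. One of these discs, $B(y,1)$, is reached inside $B(0,C_0M)$ with probability at least $ca(M)/M^2$. Gluing $k$ translates of this event gives
$$a(kM)\ge\big(e^{-Cw}M^{-2}a(M)\big)^k.$$
Conversely, a path from $B(0,1)$ to $\{z\cdot v\ge k(M+3)\}$ contains $k$ disjoint successive pieces, each going from a unit disc to the half-plane at distance $M$ from its centre. We apply the BK inequality and sum over the discs in which the pieces start. In each sum, the discs farther than $CM$ from the previous one are negligible by \eqref{decay}. Thus
$$a(k(M+3))\le\big(CM^2a(M)\big)^k.$$
These two inequalities show that $m=-\lim M^{-1}\log a(M)$ exists, that $m\asymp w$, and that
\begin{equation}\label{finite}
|\log a(M)+mM|\le C(w+\log M).
\end{equation}
Since $m=L_pm_p(v)$, this proves (a) and the first claim of (b).

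Now let $p\uparrow1/2$ with $M$ fixed. Choose $v'$ in a fixed finite set of directions, with $|v-v'|\le1/M$. Let $b$ be the probability of crossing, in direction $v'$, a rectangle of length $M$ and width $4C_0M$. A crossing starts in one of $CM$ unit discs, so $b\le CMa(M-C)$. The choice of $C_0$ gives $a(M+C)\le2b$. Hence $|\log b+mM|\le C\log M$. By (S1), $b$ has a limit that does not depend on $v'$. All the limit points of $m$ therefore lie in an interval of length $CM^{-1}\log M$, and we let $M\to\infty$.
\end{proof}

A union bound over $CR/L_p$ directions now gives, with the same uniformity,
\begin{equation}\label{radial}
\PP_p\big(B(x,L_p)\lr\partial B(x,R)\big)=e^{-(1+o(1))R/\xi(p)}.
\end{equation}
So $1/\xi(p)$ is a locally uniform limit of the continuous functions $-R^{-1}\log\PP_p(0\lr\partial B(0,R))$. Hence $\xi$ is continuous on $(0,1/2)$, and $\xi(p)\sim\xi_0L_p$ as $p\uparrow 1/2$.

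\subsubsection*{Slowly varying parameters}

In the next three lemmas the lattice has mesh $1/\sigma$. For a closed disc $S$ inside an open disc $\Omega$, let $\cO(S,\Omega)$ and $\cV(S,\Omega)$ be the events that $S$ is joined to $\partial\Omega$ by an occupied path and by a vacant path, respectively. Put $F(S,\Omega)=\cO(S,\Omega)\cap\cV(S,\Omega)$. We allow $S$ to have radius $0$ when its centre is the midpoint of a dual edge; then $S$ meets exactly two hexagons. We write $\bar a=\max(a,1/\sigma)$.

\begin{lemma}\label{stable}
Let $|\phi|,|\phi'|\le K$, and let $S=B(x,a)$.
\begin{enumerate}[(a)]
\item If $a>0$, the probability that $\cO(S,\Omega)$ holds for exactly one of $\omega^\phi,\omega^{\phi'}$ is at most $C(S,\Omega,K)\sup|\phi-\phi'|$.
\item Suppose that $a\le\rho\le1/20$, that $\dist(x,\partial\Omega)\ge1$, and that $\phi=\phi'$ outside $B(x,3\rho)$. The probability that $F(S,\Omega)$ holds for exactly one of $\omega^\phi,\omega^{\phi'}$ is at most $C(K)\rho^{3/4}\bar a^{1/4}$.
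\end{enumerate}
\end{lemma}

\begin{proof}
Change the parameter one site at a time. It suffices to bound $\sigma^{-3/4}\sum_z\PP(z\text{ is pivotal})$, where each term may involve a different intermediate product measure. The estimate \eqref{arms} applies to all these measures.

(a) Let $z$ be pivotal and at distance $y$ from $S\cup\partial\Omega$. There are four arms from $z$ to distance $y$. From there to a distance of order $1$ there are three arms: one is occupied, and the other two are parts of the vacant circuit through $z$ around $S$. This has probability at most $C(\sigma\bar y)^{-5/4}\bar y^{2/3}$. The sum over $z$ is $O(\sigma^{3/4})$, because $y^{-7/12}$ is integrable at $0$.

(b) Let $y=\dist(z,S)$. If $y\ge\bar a$, there are two arms from $S$ to distance $y/2$, four arms from $z$ to distance $y/4$, and two arms from $B(x,3y)$ to distance $1$. These events are independent, and together they have probability at most $C\bar a^{1/4}(\sigma y)^{-5/4}$. If $y<\bar a$, the argument of (a), together with two arms from $B(x,4\bar a)$ to distance $1$, gives $C(\sigma\bar y)^{-5/4}(\bar y/\bar a)^{2/3}\bar a^{1/4}$. The sum over $z\in B(x,3\rho)$ is $O(\sigma^{3/4}\rho^{3/4}\bar a^{1/4})$.
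\end{proof}

Let $\phi$ be continuous. A \emph{local sequence with profile $\phi$} is a sequence of configurations $\omega=\omega^{\phi_\sigma}$ on the lattices $\sigma^{-1}e^{i\vartheta}\TT$, where $\vartheta$ is fixed, $\sigma\to\infty$, and $\phi_\sigma\to\phi$ locally uniformly.

The next lemma says that connections are asymptotically determined by the profile, whatever the orientation of the lattice. We derive it from the homogeneous statement (S1). Cutting along lines is an idea of Schramm and Smirnov \cite{SS}, and the use of six arms follows \cite[Section 2.4]{GPS13}.

\begin{lemma}\label{univ}
Let $E$ be formed by unions and intersections from finitely many events $\cO(S_i,\Omega_i)$ and $\cV(S_i,\Omega_i)$, where the $S_i$ have positive radii. Let $E'$ be formed in the same way from discs $S_i'\subset\Omega_i'$ with $S_i\subset\operatorname{int}S_i'$ and $\overline{\Omega_i'}\subset\Omega_i$. If $\PP$ and $\PP'$ refer to two local sequences with the same profile, then
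$$\limsup\PP(E)\le\liminf\PP'(E').$$
\end{lemma}

\begin{proof}
Consider one index $i$, which we omit, and fix $\theta\in(0,1)$. We construct an event $\mathcal K$ from finitely many crossing events as in (S1), such that along every local sequence with profile $\phi$,
\begin{equation}\label{cert}
\limsup\PP\big(\mathcal K\setminus\cO(S',\Omega')\big)\le\theta,\qquad\limsup\PP\big(\cO(S,\Omega)\setminus\mathcal K\big)\le C\theta .
\end{equation}
Here $C$ does not depend on $\theta$. The same construction applies to vacant paths. Substituting these events in $E$ gives an event whose probability has the same limit along both sequences, by (S1). Letting $\theta\to0$ then proves the lemma.

\emph{Definition of $\mathcal K$.} Choose successively small scales $a_1\gg a_2\gg a_3\gg a_4$ with integer ratios. We take $100a_1$ smaller than $\dist(S,\partial S')$ and $\dist(\Omega',\partial\Omega)$, and such that $\phi$ varies by at most $\theta$ over distance $10a_1$ in $\Omega$. Let $\mathcal G$ be the union of the lines of the grid $a_1\ZZ^2$. A \emph{node} is a closed square of side $2a_2$ centred at a point of $\mathcal G\cap a_2\ZZ^2$. A \emph{link} is a quad $Q\subset\Omega$ of diameter at most $10a_1$, with vertices in $(a_4/10)\ZZ^2$, whose marked arcs lie in two nodes at distance at least $a_1/2$. There are finitely many links. Call $Q$ \emph{open} if it has an occupied crossing in $\omega^{\lambda(Q)}$, where $\lambda(Q)=\min_Q\phi-\theta$. Let $\mathcal K$ be the event that a chain of open links, consecutive ones sharing a node, leads from a node inside $S'$ to a node outside $\Omega'$.

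\emph{First bound.} For large $\sigma$, open links are crossed in $\omega$. Two such crossings that reach the same node are connected, unless there are four arms from that node to distance $a_1/4$. There are at most $C(a_1)/a_2$ nodes, so this happens at some node with probability at most $C(a_1)a_2^{1/4}$. This is less than $\theta$ for small $a_2$.

\emph{Second bound.} By Lemma \ref{stable}(a), up to probability $C\theta$ we may assume that $\cO(S,\Omega)$ holds in $\omega^-=\omega^{\phi-2\theta}$. A link crossed in $\omega^-$ is open. We may also assume that $\omega^-$ has no event $A_6(x;3a_4,a_3)$ with $x\in\Omega\cap a_4\ZZ^2$, since these have total probability at most $Ca_4^{-2}(a_4/a_3)^{35/12}$. We show that $\mathcal K$ then holds.

Take a chain $P_1,\dots,P_k$ of occupied paths of $\omega^-$ from $S$ to $\partial\Omega$, each of diameter at most $4a_3$, with consecutive ones intersecting and with $k$ minimal. Follow them in order and erase loops to get a self-avoiding path. Let $P$ be a portion of it that goes from distance $20a_1$ of $S$ to distance $20a_1$ of $\partial\Omega$ and stays between these two circles. We claim that
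\begin{equation}\label{noloop}
x,y\in P,\quad|x-y|\le a_4\quad\Longrightarrow\quad\operatorname{diam}P[x,y]\le20a_3 .
\end{equation}
Otherwise $x\in P_i$ and $y\in P_j$ with $|i-j|\ge5$. By minimality, $x$ and $y$ are not connected in $B(x,2a_3)$, so a vacant path separates them in this disc. Its two halves, and the four occupied arms that leave $x$ and $y$ along the self-avoiding path, form one of the excluded six-arm events. This proves \eqref{noloop}.

Let $x_0$ be the first point of $P$ on $\mathcal G$. Let $x_{i+1}$ be the first point after $x_i$ that lies on $\mathcal G$ at distance at least $a_1$ from $x_i$. Then $P[x_i,x_{i+1}]\subset B(x_i,3a_1)$. Choose nodes $B_i\ni x_i$. The first is inside $S'$ and the last is outside $\Omega'$. It remains to find an open link between $B_i$ and $B_{i+1}$.

Let $P'$ be a sub-arc of $P[x_i,x_{i+1}]$ that joins these two nodes and meets them only at its ends. Let $V$ be the union of the closed squares of $(a_4/10)\ZZ^2$ within distance $a_4/10$ of $P'$. Let $o$ be the centre of either node. By \eqref{noloop} and $a_3\ll a_2$, a continuous determination of $\arg(\cdot-o)$ along $P'$ extends to $V$. So $V$ does not separate $o$ from infinity. Fill in the holes of $V$, and then remove the interiors of the two nodes. The result is a union of grid squares with connected complement. The component of its interior that contains $P'$, apart from its ends, is therefore a Jordan polygon. Mark the sides that contain the ends of $P'$. This gives a link crossed by $P'$, and \eqref{cert} follows.
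\end{proof}

We now pass from connections to lengths. Let $(E_S)$ be a family of events indexed by discs, and let $Q$ be a rectangle. Define
$$X_0(E,Q)=\sigma^{-7/4}\sum_{x\in Q}\mathbf 1_{E_{B(x,0)}},\qquad X_\epsilon(E,Q)=\beta\epsilon^{-1/4}\int_Q\mathbf 1_{E_{B(x,\epsilon)}}\,dx\quad(\epsilon>0),$$
where the sum is over midpoints of dual edges. Suppose that $E_S$ implies two arms from $S$ to a fixed distance. For two discs of radius $\epsilon$ whose centres are at distance $y$, both events hold with probability at most $C(\bar\epsilon/y)^{1/2}$, by \eqref{arms} and independence. Hence, along a local sequence,
\begin{equation}\label{L2}
\limsup_{\sigma\to\infty}\EE\big[X_\epsilon(E,Q)^2\big]\le C\qquad\text{uniformly for small }\epsilon\ge0 .
\end{equation}

\begin{lemma}\label{mink}
Let $K\ge10$ be an integer, $W=[0,1]\times[-K,K]$, $R>2K$ and $F_S=F(S,B(0,R))$. Along every local sequence,
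$$\lim_{\epsilon\to0}\limsup_{\sigma\to\infty}\EE\big|X_0(F,W)-X_\epsilon(F,W)\big|=0 .$$
For a given profile and all but countably many $R$, the mean $\EE X_0(F,W)$ has a limit that does not depend on the local sequence. This remains true if $W$ and $B(0,R)$ are perturbed by $o(1)$.
\end{lemma}

\begin{proof}
Fix a large integer $k$, then a small $\rho$, then $\delta\ll\rho$ with $1/\delta$ an integer. Tile $W$ by squares of side $\delta$. Let $Q$ be one of them, with centre $y$. A \emph{probe} is a disc centred in $Q$ whose radius $a$ is $0$ or $\epsilon$, where $\epsilon\le\delta/10$.

Let $\omega'$ be equal to the critical configuration $\omega^0$ in $B(y,2\rho)$, and to $\omega$ elsewhere. By Lemma \ref{stable}(b), replacing $\omega$ by $\omega'$ changes $X_a(F,Q)$ by at most $C\delta^2\rho^{3/4}$ in $L^1$. We work with $\omega'$ from now on.

Put $k$ equally spaced marks on the boundary of $\Omega=B(y,\rho)$. For two marks $b,b'$, let $G_S^{bb'}$ be the event that the exploration path of $\Omega$ from $b$ to $b'$ meets $S$. Equivalently, $S$ is joined in $\Omega$ to the occupied boundary arc by an occupied path, and to the vacant arc by a vacant path. By (S2) and the uniform integrability given by \eqref{L2},
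\begin{equation}\label{crit}
\lim_{\epsilon\to0}\limsup_{\sigma\to\infty}\EE\big|X_0(G^{bb'},Q)-X_\epsilon(G^{bb'},Q)\big|=0 .
\end{equation}
(Points within $\epsilon$ of $\partial Q$ contribute $O(\epsilon)$ in mean.)

Let $\mathcal B$ be the union of $A_4(y;2\delta,\rho/2)$ and of the events $A_4(b;30\rho/k,\rho/4)$ over all marks $b$. We claim that outside $\mathcal B$, either $F_S$ fails for all probes, or there is a pair $b,b'$ such that $F_S$ and $G_S^{bb'}$ are equivalent for all probes.

Suppose that $F_{S_0}$ holds, and take two self-avoiding arms that realise it. Their first exit points from $\Omega$ are at distance at least $20\rho/k$, since otherwise their four halves would be four arms around a mark. So two marks $b,b'$ separate the exit points, and $G_{S_0}^{bb'}$ holds when they are taken in the right order. Since $A_4(y;2\delta,\rho/2)$ fails, all occupied crossings of that annulus are connected inside it, and so are all vacant crossings. Thus for any probe $S$, both $F_S$ and $G_S^{bb'}$ are equivalent to $F(S,B(y,\rho/2))$. This proves the claim.

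For a probe $S$ of radius $a$, the bound \eqref{arms} and independence in disjoint regions give
\begin{align*}
\PP(F_S\cap\mathcal B)&\le C\Big(\frac{\bar a}{\delta}\Big)^{1/4}\Big(\frac\delta\rho\Big)^{5/4}\rho^{1/4}+Ck\Big(\frac{\bar a}{\rho}\Big)^{1/4}k^{-5/4}\rho^{1/4}\\
&=C\bar a^{1/4}\big(\delta/\rho+k^{-1/4}\big).
\end{align*}
Therefore, for the original configuration $\omega$,
\begin{multline*}
\EE|X_0(F,Q)-X_\epsilon(F,Q)|\le C\delta^2\big(\rho^{3/4}+\delta/\rho+k^{-1/4}\big)\\
+\sum_{b,b'}\EE\big|X_0(G^{bb'},Q)-X_\epsilon(G^{bb'},Q)\big| .
\end{multline*}
Sum over the $2K\delta^{-2}$ squares and use \eqref{crit}. Then let $\delta\to0$, $\rho\to0$ and $k\to\infty$, in this order. This proves the first assertion.

Let $e^+(R)$ and $e^-(R)$ be the supremum and the infimum of the limit points of $\EE X_0(F,W)$, over all local sequences with the given profile. Both are non-increasing in $R$. Let $R'<R$. Apply Lemma \ref{univ} to $F(B(x,\epsilon),B(0,R))$ and $F(B(x,\epsilon+\epsilon^2),B(0,R'))$, and integrate over $x\in W$ using Fatou's lemma. Letting $\epsilon\to0$, the first assertion gives $e^+(R)\le e^-(R')$. So $e^+=e^-$ at every continuity point of $e^+$, and at such a point the outer disc may be perturbed. Perturbing $W$ affects $o(\sigma^2)$ edges, each of which is counted with probability $O(\sigma^{-1/4})$.
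\end{proof}

\subsubsection*{Case (i): the dilute phase}

By (P1) we may work with the Poissonian model. Suppose first that $t=O(n)$. Then $|\ell|\asymp sn^{-3/11}$ and $p_0=q_+(|\ell|)$. Put $L=L_{p_0}$ and $r_0=\sqrt{t|\ell|}$, so that
$$L\asymp\xi(p_0)\asymp|\ell|^{-4/3},\qquad r_0/L\asymp s^{11/6}.$$
By \eqref{u}, we have $u(z)\ge(1-o(1))|\ell|(1+c|z|^2/r_0^2)$ for all $z$, and $u(z)\sim|\ell|$ when $|z|=o(r_0)$. The continuity of $\xi$ and its behaviour at $1/2$ show that $\xi(q_+(y))\sim\xi(p_0)$ whenever $y\sim|\ell|$.

Let $R=\lambda\,\xi(p_0)\log s$, with $\lambda>0$ fixed. By \eqref{small} with $m=L$, w.h.p.\ no occupied path of diameter $L$ meets the complement of $B(0,r_0\log s)$. This disc is covered by $s^{11/3+o(1)}$ discs of radius $L$. By \eqref{radial}, each of them is joined to distance $R-L$ with probability at most $s^{-\lambda+o(1)}$. So $\Delta\le R$ w.h.p.\ if $\lambda>11/3$.

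On the other hand, $B(0,r_0/\log s)$ contains $s^{11/3-o(1)}$ disjoint discs of radius $2R$. Independently, each contains an occupied path of diameter $R$ with probability at least $s^{-\lambda+o(1)}$. So $\Delta\ge R$ w.h.p.\ if $\lambda<11/3$.

Suppose now that $t/n\to\infty$. All parameters are at most $Cn/t$, and their sum is at most $n$. The mean number of occupied self-avoiding paths with $k+1$ sites is therefore at most $n(Cn/t)^k$. For $k\le\log n$, the disc $B(0,\sqrt t)$ contains $ct/(k+1)$ disjoint straight segments of $k+1$ sites, each occupied with probability at least $(cn/t)^{k+1}$. Taking for $k$ the integers just above $(1+\theta)\log n/\log(t/n)$ and just below $(1-\theta)\log n/\log(t/n)$ gives the result.

\subsubsection*{Case (ii): the critical window}

In this case we rescale by $\sigma=n^{4/11}$. By \eqref{u}, the Poissonian model becomes a local sequence with profile
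$$\phi(z)=-\frac{\log2}{2\lambda_c}\,(s_0+|z|^2).$$
Moreover, $u(\sigma z)\ge\sigma^{-3/4}(c|z|^2-C)$ everywhere. Fix $x>0$. By \eqref{small} and (P1), the probability that a rescaled occupied path of diameter $x$ meets the complement of $B(0,K)$ tends to $0$ as $K\to\infty$, uniformly in large $n$. Inside any fixed rescaled disc, (P2) applies with error $O(n^{-3/11})$. In particular, $\Delta/\sigma$ is tight. RSW in disjoint discs shows that every limit law gives no mass to $0$, and RSW in a long rectangle shows that it has unbounded support.

Cover $B(0,K)$ by finitely many discs $B(z_i,\epsilon)$. If $B(0,K)$ contains a cluster of diameter at least $x$, then one of the events $\cO(B(z_i,\epsilon),B(z_i,x-2\epsilon))$ holds. Each event $\cO(B(z_i,2\epsilon),B(z_i,x-3\epsilon))$ implies $\Delta/\sigma\ge x-6\epsilon$. By Lemma \ref{univ}, any two limit laws $\nu,\nu'$ with the same $s_0$ satisfy $\nu((x,\infty))\le\nu'([x',\infty))$ for all $x'<x$. Hence $\nu=\nu'$.

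\subsubsection*{Case (iii): the dense phase}

We prove a general statement, which will be used again in Section \ref{source}.

\begin{proposition}\label{front}
There is a constant $\kappa_0\in(0,\infty)$ with the following property. Consider a sequence of independent percolation models with parameters $q_+(u(z))$, together with numbers $r,\alpha>0$ and closed curves $\Gamma$ such that $\Gamma/r$ tends to the unit circle in $C^2$. Define $\sigma$, $N$, $d(\cdot)$, $D^\pm$ and $H^\pm$ from these data as in Section \ref{statement}. Assume that $\alpha\to0$, that $N\to\infty$, and that
\begin{align}
u(z)&=\alpha d(z)+o\big(\alpha(|d(z)|+\sigma)\big)&&\text{uniformly for }|d(z)|\le\sigma\sqrt N,\label{H1}\\
u(z)/d(z)&\ge c\alpha&&\text{for }|d(z)|\ge\sigma.\label{H2}
\end{align}
Then w.h.p.\ $\gamma$ is the only interface of diameter larger than $C\sigma\log N$, and the only interface of diameter at least $\sigma$ that surrounds the origin. Moreover,
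$$|\gamma|\sim2\pi\kappa_0\,r\sigma^{3/4},\qquad D^\pm\sim H^\pm .$$
\end{proposition}

\begin{proof}
Call $h=d/\sigma$ the \emph{height}. Note that $\alpha\sigma\frac{\log2}{2}=\sigma^{-3/4}$, so that by \eqref{H1} the parameter is $1/2-\sigma^{-3/4}(h+o(1))$ at bounded heights. The \emph{wrong colour} is occupied outside $\Gamma$ and vacant inside. By \eqref{H2} and \eqref{small},
\begin{equation}\label{wrong}
\PP\big(\text{a wrong-colour path of diameter $\ge\sigma/10$ meets }B(x,\sigma)\big)\le Ce^{-c|h(x)|}.
\end{equation}

\emph{Step 1: localisation and uniqueness.} Let $h_0=C_1\log N$ with $C_1$ large. Let $\mathcal L_1$ be the event that no wrong-colour path of diameter $\sigma/10$ meets $\{|h|\ge h_0\}$. Summing \eqref{wrong} shows that $\mathcal L_1$ holds w.h.p. An interface is lined by paths of both colours. So on $\mathcal L_1$, every interface of diameter at least $\sigma$ lies in the \emph{band} $\{|h|\le2h_0\}$. By duality there is also an occupied circuit around the origin in $\{-h_0-2\le h\le-h_0\}$. Hence $\gamma$ exists and lies in the band.

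Cut $\Gamma$ into $\lfloor\mathrm{length}(\Gamma)/\sigma\rfloor\sim2\pi N$ equal arcs. The normals at their ends divide the band into \emph{columns}, which are asymptotically rectangles of width $\sigma$. A \emph{gate} is a dual edge whose two hexagons are joined, inside its column, to the inner end by an occupied path and to the outer end by a vacant path. The two paths form a barrier that interfaces can cross only through the gate.

Consider an edge within $\sigma/10$ of the centre of a column. With probability at least $c\sigma^{-1/4}$, it has two well-separated arms to distance $\sigma/10$ with prescribed landing areas. By the FKG inequality for locally monotone events \cite[Section 4]{N2}, we can extend them to the two ends of the column at the cost of a constant factor. Here we use RSW at bounded heights, and the summable bound \eqref{wrong} beyond. So the number of gates among these edges has mean at least $c\sigma^{7/4}$. Its second moment is $O(\sigma^{7/2})$ by \eqref{L2}. Therefore each column contains a gate with probability at least $c$, independently of the other columns.

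Let $\mathcal L_2$ be the event that any $C_2\log N$ consecutive columns contain a gate. For large $C_2$ it holds w.h.p. On $\mathcal L=\mathcal L_1\cap\mathcal L_2$, an interface in the band that surrounds the origin must pass through every gate. So $\gamma$ is the only one, and every other interface in the band is trapped between two consecutive barriers. This proves the claims on uniqueness.

\emph{Step 2: length.} Fix an integer $K\ge10$. Choose $R\in(3K,4K)$ for which Lemma \ref{mink} gives a limit for the profile $\phi(z)=-\operatorname{Im}z$, and call this limit $\kappa_K$. Let $x_i$ be the endpoint of the $i$-th arc that corresponds to the point $0$ of $W$. Let $Y_i$ be the number of edges of column $i$ with $|h|\le K$ that have two arms to $\partial B(x_i,R\sigma)$.

Take any sequence of columns, and pass to a subsequence along which the normal direction converges. After rescaling by $\sigma$ and rotating by a fixed angle, we see a local sequence with profile $-\operatorname{Im}z$. Hence $\sigma^{-7/4}\EE Y_i\to\kappa_K$ uniformly in $i$. Counting only the gates of Step 1 shows that $\kappa_K\ge c$, where $c$ does not depend on $K$. The $Y_i$ have a range of dependence $O(K)$, and \eqref{L2} bounds their second moments. By Chebyshev's inequality,
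\begin{equation}\label{lln}
Y:=\sum_iY_i\sim2\pi N\kappa_K\sigma^{7/4}.
\end{equation}

We now compare $Y$ with $|\gamma|$ on $\mathcal L$. Let $e$ be an edge of the band at height $h$. By \eqref{H1}, the estimate \eqref{arms} applies around $e$ up to radius $\sigma(1+|h|)^{-4/3}/10$. Using \eqref{wrong} outside that disc, we get
\begin{equation}\label{two}
\PP(e\text{ has two arms to distance }\sigma)\le C\sigma^{-1/4}(1+|h|)^{1/3}e^{-c|h|}.
\end{equation}
Every edge of $\gamma$ with $|h|\le K$ is counted in $Y$. By \eqref{two}, the mean number of edges of $\gamma$ with $|h|>K$, on $\mathcal L$, is at most $CN\sigma^{7/4}e^{-cK}$.

Conversely, let $e$ be counted in $Y_i$ but not lie on $\gamma$. The interface through $e$ surrounds one of the two arms, so it reaches $\partial B(x_i,R\sigma)$. It crosses no barrier. Hence one of two things happens.
\begin{itemize}
\item On one side of column $i$, no column $j$ with $3\le|j-i|\le K/2$ contains a gate.
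\item The interface reaches a height $|h|=2K$ within $K/2$ columns of column $i$. There is then a wrong-colour path of diameter $\sigma/10$ near that point.
\end{itemize}
By Step 1 and \eqref{wrong}, the absence of gates and the presence of such a path have total probability at most $Ce^{-cK}$. Both are independent of the sites in $B(e,\sigma)$. Multiplying by \eqref{two} and summing over $e$, we conclude that
$$\EE\Big[\big||\gamma|-Y\big|\,\mathbf 1_{\mathcal L}\Big]\le CN\sigma^{7/4}e^{-cK}.$$
Together with \eqref{lln}, this shows that $(\kappa_K)$ is a Cauchy sequence. Its limit $\kappa_0$ is positive, and $|\gamma|\sim2\pi\kappa_0N\sigma^{7/4}$.

\emph{Step 3: extreme deviations.} We treat $D^+$. For $D^-$, exchange the two colours and the two sides of $\Gamma$, replace $q_+$ by $q_-$, and use $m_p(-v)=m_p(v)$. Write $H=H^+$ and
$$J_v(x)=\int_0^xm_{q_+(\alpha y)}(v)\,dy .$$
The integrand is non-decreasing. So $J_v(\lambda H)\ge\lambda J_v(H)$ for $\lambda\ge1$, and the reverse inequality holds for $\lambda\le1$. Lemma \ref{rates}(b) gives $\sigma\ll H\le C\sigma\log N$.

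Fix $\theta\in(0,1)$ and a large integer $k$. Put $b=H/k$ and $p_j=q_+(\alpha jb)$. For $1\le j\le3k$ we have $\sigma/\log^2N\le L_{p_j}\le C\sigma$. Thus Lemma \ref{rates}(a) applies at distance $b$, and every fixed power of $\sigma/L_{p_j}$ is $N^{o(1)}$. In a disc of radius $\sigma\log^2N$ centred in the band, $d$ is within $o(\sigma)$ of an affine function whose gradient is a unit vector.

Suppose that $\mathcal L$ holds and $D^+\ge(1+\theta)H$. Then an occupied path of diameter at least $r/2$ starts from a site of the band with $d\ge(1+\theta)H-1$. Cover these sites by $CN\log N$ discs $B(x,\sigma)$, and fix one of them. By \eqref{decay}, the probability that the path leaves $B(x,\sigma\log^2N)$ before reaching $\{d\le b\}$ is at most $Ce^{-c\log^2N}$. Otherwise, let $v$ be the gradient of the affine approximation in this disc. Inside the disc, the path crosses each slab where the affine function lies between $jb$ and $(j+1)b$, for $2\le j\le(1+\theta)k-2$. These slabs are disjoint. In slab $j$ the parameter is at most $p_{j-1}$, by \eqref{H1}, and the crossing starts in one of $N^{o(1)}$ discs of radius $L_{p_{j-1}}$. By Lemma \ref{rates}(a), all the crossings occur with probability at most
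\begin{align*}
N^{o(1)}\exp\Big(-(1-o(1))\,b\sum_jm_{p_{j-1}}(v)\Big)&\le N^{o(1)}e^{-(1-o(1))J_v((1+\theta-4/k)H)}\\
&\le N^{-1-\theta/2},
\end{align*}
if $k$ is large. A union bound gives $D^+<(1+\theta)H$ w.h.p.

For the lower bound, choose $v$ with $J_v(H)\le\log N+1$. The outer normal of $\Gamma$ is within $1/\log N$ of $v$ on an arc of length of order $r/\log N$. Let $z_0$ be a site at the centre of a column on this arc, and let $j_0=\lceil C_0\rceil+3$. For $0\le j<(1-\theta)k$, put $z_{j+1}=z_j+y_j$, where $y_j$ is the vector given by Lemma \ref{rates}(a) for distance $b$ and parameter $p_{j+j_0}$. Then $d(z_j)=jb+o(b)$, and the parameter in $B(z_j,C_0b)$ is at least $p_{j+j_0}$.

We glue the connections from $z_j$ to $z_{j+1}$ by FKG. Consecutive lengths $L_{p_j}$ are comparable, so each junction costs a fixed power of the local parameter, which is absorbed in the $o(1)$ of Lemma \ref{rates}(a). We also join $B(z_0,L_{p_{j_0}})$ to the inner end of its column. By RSW up to scale $\sigma$, and then as in Step 1, this costs a factor $N^{-o(1)}$. For large $k$, the resulting occupied path is present with probability at least
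$$N^{-o(1)}e^{-(1+o(1))J_v((1-\theta+(j_0+1)/k)H)}\ge N^{-1+\theta/3}.$$
This event depends only on sites within $C\sigma\log N$ of $z_0$, so the arc offers $N^{1-o(1)}$ independent trials. W.h.p.\ one of them succeeds. On $\mathcal L$ the path starts inside $\gamma$, and it cannot cross $\gamma$. Hence $D^+\ge(1-\theta-o(1))H$.
\end{proof}

We now deduce case (iii). Since $0<\ell\le\log n$, we have $\alpha=2\sqrt{\ell/t}\to0$, and $\Gamma/r$ tends to the unit circle in $C^2$. Also $N\asymp t^{3/14}\ell^{11/14}$. This tends to infinity: it is clear when $t\le\lambda_cn/2$, and otherwise $N\asymp|s|^{11/14}$.

Let $f(z)=tI(z/t)$. At distance $o(r)$ from $\Gamma$, the gradient of $f$ is $\alpha(z/|z|+o(1))$, and the error term in \eqref{u} is $O((\ell+1)/t)=o(\alpha)$. This gives \eqref{H1}. The function $f$ is convex and $f(0)=0$. So for $y\in\Gamma$ and $\lambda\ge0$,
$$|f(\lambda y)-\ell|\ge|\lambda-1|\,\ell\ge\alpha|d(\lambda y)|/4 .$$
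The error term in \eqref{u} is $O((f+1)/t)$, so \eqref{H2} holds for $|z|\le t/2$. For $t/2<|z|\le t$ we have $u(z)\ge ct$, because $t\gg\log n$, and farther sites are vacant. Thus Proposition \ref{front} applies to the Poissonian model.

To return to $n$ particles, note that $\mathcal L_1$ is the intersection of an increasing and a decreasing event. By (P1) it still holds w.h.p. On $\mathcal L_1$, all interfaces of diameter at least $\sigma$ are determined by the configuration in the band. The $\pi_t$-mass of the band is at most $C\ell(\log N)/N$, since $\pi_t\le C/t$. It is also at most $Ce^{-c\ell}$, since the band lies outside $B(0,r/2)$. The smaller of these two bounds tends to $0$, so (P2) transfers all the conclusions of the proposition.

For (a), it remains to exclude interfaces of diameter less than $\sigma$ around $B(0,R_n)$. Such an interface is lined by a vacant circuit in $B(0,2\sigma)$ that surrounds $B(0,R_n/2)$. In $B(0,2\sigma)$, sites are vacant with probability at most $\frac12e^{-c\ell}$, by \eqref{H2}. We apply \eqref{small} with $m=2^jR_n$ and sum over $j\ge0$. The bound $C\sum_j\exp(-c\ell(2^jR_n)^{3/4})$ tends to $0$, and (P1) applies.

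For (b), we have $r\sigma^{3/4}=(\log2)^{-3/7}t^{5/7}\ell^{2/7}$, so $\kappa=2\pi\kappa_0(\log2)^{-3/7}$.

For (c), it remains to solve \eqref{H}. If $t\gg\log n\,(\log\log n)^2$, then $\alpha\log N\to0$. By Lemma \ref{rates}(b), the integrand is then equivalent to $\xi_0^{-1}\sigma^{-7/3}y^{4/3}$ on the relevant range, which gives the first formula. If $t\ll\log n\,(\log\log n)^2$, then $\alpha\log N\to\infty$. Path counting gives $m_p(v)\ge\log(1/(6p))$ for all $v$, and a straight path gives $m_p(v)\le\log(1/p)$ in a lattice direction. As $y\to\infty$, we have $\log(1/q_+(y))\sim y$, while $\log(1/q_-(y))=e^y\log2$. The last two formulas follow.

\subsubsection*{Case (iv): short times}

Passing to a subsequence, we may assume that $(\log n)/t\to\tau$. Let $\mathcal S=\{x\in\mathcal H:I(x)\le\tau\}$ and $\epsilon>0$. By convexity, $I\le(1-\epsilon)\min(\tau,\log6)$ on $(1-\epsilon)\mathcal S$. So by \eqref{llt}, $n\pi_t\ge e^{ct}$ on $(1-\epsilon)t\mathcal S$, and w.h.p.\ all these sites are occupied. Outside $(1+\epsilon)t\mathcal S$, either $\pi_t(z)=0$, or $I(z/t)\ge(1+\epsilon)\tau$ and $n\pi_t(z)\le e^{-ct}$. So w.h.p.\ all these sites are vacant. This proves the convergence of $\gamma/t$ and the lower bound on $|\gamma|$.

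For the upper bound, we need $\pi_t$ to decrease geometrically up to the boundary of $t\mathcal H$. Let $v$ be one of the six steps, and let $c_1\in(0,1)$. We claim that for large $t$,
\begin{equation}\label{geom}
\pi_t(z+jv)\le Ce^{-cj}\pi_t(z)\qquad\text{if }z\cdot v\ge c_1t\text{ and }j\ge0 .
\end{equation}
By iteration, it suffices to prove this for each fixed $j$ and all large $t$, with $C,c$ independent of $j$.

For a walk ending at $z+jv$, let $N_i$ be the number of its steps equal to $v_i=e^{\sqrt{-1}\,i\pi/3}v$, for $0\le i\le5$. Then
$$(N_0-N_3)+\tfrac12(N_1-N_2)+\tfrac12(N_5-N_4)\ge c_1t,$$
so one of the three differences is at least $c_1t/2$. If it is $N_1-N_2$, turn $j$ steps $v_1$ into $v_2$. If it is $N_5-N_4$, turn $j$ steps $v_5$ into $v_4$. If it is $N_0-N_3$, turn $\lfloor j/2\rfloor$ steps $v_0$ into $v_3$, and when $j$ is odd, also turn two steps $v_0$ into $v_1$ and $v_5$. Each of these three operations moves the endpoint to $z$ and is injective on the vectors $(N_i)$. Each multiplies the multinomial coefficient by at least $(c_1/5)^2(1+c_1/4)^{\lfloor j/2\rfloor}$. This proves \eqref{geom}.

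Consider a lattice half-line in direction $v$ contained in $\{z\cdot v\ge c_1t\}$, and let $z_*$ be its first site with $n\pi_t\le1$. By \eqref{geom}, the site $j$ steps after $z_*$ is occupied with probability at most $Ce^{-cj}$. The site $j$ steps before $z_*$ is vacant with probability at most $\exp(-ce^{cj})$. So the mean number of colour changes along the half-line is bounded. Only $O(t)$ such half-lines meet $t\mathcal H$, so they carry $O(t)$ colour changes in mean.

Finally, take $c_1$ so small that $B(0,4c_1t)$ is fully occupied w.h.p. A triangular face crossed by $\gamma$ has two sides whose ends have different colours. At least two of its three sides make an angle of at most $\pi/3$ with the radial direction. So one of its sides is a colour change on one of our half-lines. Each side belongs to two faces, and hence $|\gamma|/t$ is tight. This completes the proof of Theorem \ref{main}. \qed

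\begin{remark}
Nolin observed that the radius of the front is largest at time $e^{-1}\lambda_cn$. By (iii)(b), its length is largest later: the function $t^{5/7}\ell^{2/7}$ has its maximum at $t=e^{-2/5}\lambda_cn$.
\end{remark}

\begin{remark}
The constants $\kappa$ and $\xi_0$ are defined through scaling limits, and we do not compute them. In case (iv) we obtain the order of $|\gamma|$, but not an equivalent.
\end{remark}

\section{Model with a source}\label{source}

In the variant introduced in \cite[Section 4]{N}, a Poisson number of particles of mean $\mu>0$ is created at the origin at each time step. The sites are then exactly independent, and $z$ is occupied with probability $1-e^{-\mu\rho_t(z)}$, where $\rho_t=\sum_{k\le t}\pi_k$. Let $\Phi(x)=\int_x^\infty e^{-y}\,dy/y$, and let $x_\mu$ solve $\Phi(x_\mu)=2\pi\log2/(\sqrt3\mu)$. Put
$$r=\sqrt{x_\mu t},\qquad\sigma=\Big(\frac{\sqrt3\,\mu e^{-x_\mu}}{2\pi r}\Big)^{-4/7},$$
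and measure $D^\pm$ from the circle $\Gamma$ of radius $r$.

\begin{theorem}
As $t\to\infty$, with the same constants $\kappa_0$ and $\xi_0$ as above,
$$|\gamma|\sim2\pi\kappa_0\,r\sigma^{3/4},\qquad D^+\sim D^-\sim\sigma\big(\tfrac12\,\xi_0\log t\big)^{3/7}.$$
\end{theorem}

\begin{proof}
Here $u=-\log(\mu\rho_t/\log2)$. It is shown in \cite[Section 4]{N} that $\rho_t\to\infty$ uniformly on $B(0,t^{7/16})$, and that outside this disc
$$\rho_t(z)=\frac{\sqrt3}{2\pi}\,\Phi(|z|^2/t)+O(t^{-9/16}).$$
This gives \eqref{H1} with $\alpha=2e^{-x_\mu}/(r\Phi(x_\mu))$, which corresponds to the stated value of $\sigma$. The derivative of $x\mapsto-\log\Phi(x^2)$ is bounded below by a positive constant. So the same two estimates give \eqref{H2} for $|z|\le\sqrt t\log t$, with a small enough constant $c$. Farther out, \eqref{H2} follows from $\rho_t(z)\le te^{-c|z|^2/t}$. Proposition \ref{front} therefore applies. Since $N\asymp t^{3/14}$ and $\alpha\log N\to0$, we have $H^\pm\sim\sigma(\frac73\,\xi_0\cdot\frac3{14}\log t)^{3/7}$.
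\end{proof}

\end{document}
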